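\documentclass[11pt]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vertex}[1]{\boldsymbol{#1}}
\newcommand{\gb}{\texttt{git bisect}}
\newcommand{\golden}{\texttt{golden bisect}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\opt}{\mathsf{opt}}

\title{\textbf{A simpler analysis of git bisect}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The command \gb\ looks for the commit that introduced a bug by testing vertices of a Directed Acyclic Graph (DAG). Courtiel, Dorbec and Lecoq proved that on DAGs with $n$ vertices and indegree at most $2$ it makes at most $\log_{3/2} n$ queries, and that its approximation ratio is exactly $\frac{1}{\log_2(3/2)}$.

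We give a shorter, self-contained proof of this theorem. Our tight example is a symmetric form of the core of theirs. Its scores can be read off a $3$-colouring, and it is solved almost optimally by two binary searches, so their comb construction is not needed.

Changing one parameter in the example shows that the ratio $\frac{1}{\log_2 \phi}$ of their algorithm \golden\ is also tight. We shorten the proof of the upper bound for that algorithm as well.
\end{abstract}

\section{Introduction}

A version control system records the history of a program as a Directed Acyclic Graph (DAG). Each vertex is a \emph{commit}, and receives an arc from each commit it was directly built on. When a bug is noticed, a developer wants to know which commit introduced it. Any old commit can be tested, but tests are slow, so their number should be kept small.

Minimising the worst-case number of tests is the \emph{Regression Search Problem}. It is NP-hard, by work of Carmo, Donadelli, Kohayakawa and Laber~\cite{CDKL}, although on trees it can be solved in polynomial~\cite{BFN} and indeed linear time~\cite{LY,MOW}. In practice one uses the greedy algorithm \gb~\cite{Couder}, which splits the remaining commits as evenly as it can.

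Courtiel, Dorbec and Lecoq~\cite{CDL} analysed this algorithm. Their main theorem concerns \emph{binary} DAGs, in which a commit has at most two parents: there the approximation ratio of \gb\ is exactly $\frac{1}{\log_2(3/2)} \approx 1.71$. They also designed a variant, \golden, with asymptotic ratio exactly $\frac{1}{\log_2\phi} \approx 1.44$, where $\phi = \frac{1+\sqrt5}{2}$. We know of no later proof of these results.

Most of the work in their main theorem goes into tightness. They build a graph $J_k$ on which \gb\ is slow, following the scores through an induction with four invariants. They then adjust its parity and double it with a \emph{comb}. A separate theorem shows that the comb speeds up the optimal strategy without helping \gb.

Section~\ref{sec:binary} gives a simpler proof. We keep the shape of $J_k$, but make it out of three colour classes of equal size, each inducing a copy of the same tree. The colouring replaces the invariants. It also shows that the graph is already easy to search, so the comb and the parity adjustment can both be dropped. The upper bound was already short in~\cite{CDL}, and we only streamline it.

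Section~\ref{sec:golden} reuses this work for \golden. In~\cite{CDL}, tightness for that algorithm requires a second family of graphs, the Fibonacci trees, with an adversary argument and the comb. Here it follows by replacing $3/2$ with $\phi$ in our example. For the upper bound we follow their plan of gaining a factor $\phi$ in one query or $\phi^2$ in two. One covering argument replaces their two cases, and counting $n-1$ in place of $n$ removes their table of sizes up to $13$.

Our covering lemma is a case-free form of~\cite[Lemma~16]{CDL}. It is an instance of the classical separator argument for trees, which goes back to Jordan~\cite{Jordan}; compare the bound of Ben-Asher and Farchi for searching trees of bounded degree, described in~\cite{EKS}. No result of these papers is assumed below. Statement numbers for~\cite{CDL} refer to the arXiv version.

\subsection{Formal definitions}

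Let $D$ be a DAG with vertex set $V$ and $n$ vertices. If $\vertex p \to \vertex v$ is an arc, then $\vertex p$ is a \emph{parent} of $\vertex v$. We write $A(\vertex v)$ for the set of \emph{ancestors} of $\vertex v$, the vertices with a directed path to $\vertex v$, including $\vertex v$ itself. Its size is $|v|$. The two \emph{sides} of $\vertex v$ are $A(\vertex v)$ and $V \setminus A(\vertex v)$.

One unknown vertex $\vertex f$ is the \emph{faulty commit}. A \emph{query} on $\vertex v$ answers \emph{bugged} if $\vertex f \in A(\vertex v)$ and \emph{clean} otherwise. As in~\cite{CDL}, the search is restricted to the ancestors of a commit known to be bugged, so all our DAGs have exactly one sink.

We write $\opt(D)$ for the least number of adaptive queries that always suffices to identify $\vertex f$. Each query has two possible answers, so
\begin{equation}
\opt(D) \geq \log_2 n. \label{eq:info}
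\end{equation}
On a directed path, binary search uses at most $\lceil \log_2 n \rceil$ queries. An algorithm is a \emph{$C$-approximation} if it never makes more than $C \cdot \opt(D)$ queries.

\subsection{Description of \gb}

\begin{definition}[Score]
The score of a vertex $\vertex v$ is $\score(\vertex v) = \min(|v|, n-|v|)$.
\end{definition}

While more than one vertex remains, \gb\ queries a vertex of maximum score and replaces $D$ by the subgraph induced on the side containing $\vertex f$. Scores are then recomputed. All our results hold however ties are broken.

One side of $\vertex v$ is closed under taking ancestors and the other under taking descendants. Hence the ancestor relation between surviving vertices does not change, and the new graph again has one sink, namely $\vertex v$ or the old sink. Indegrees do not increase.

\section{The ratio of \gb\ on binary DAGs}
\label{sec:binary}

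\subsection{Results}

The main theorem gathers Theorem~8 and Corollaries~9 and~12 of~\cite{CDL}.

\begin{theorem}
\label{theo:main}
\leavevmode
\begin{enumerate}[(i)]
\item Every execution of \gb\ on a binary DAG with $n$ vertices makes at most $\log_{3/2} n$ queries. Hence \gb\ is a $\frac{1}{\log_2(3/2)}$-approximation on binary DAGs.
\item It is not a $C$-approximation on binary DAGs for any $C < \frac{1}{\log_2(3/2)}$.
\end{enumerate}
\end{theorem}

\subsection{Bounding the number of queries}

Call $\vertex v$ \emph{heavy} if $|v| > n/2$. Its \emph{small side} $S(\vertex v)$ is $V \setminus A(\vertex v)$ if $\vertex v$ is heavy and $A(\vertex v)$ otherwise, so it has $\score(\vertex v)$ elements.

A \emph{pivot} is a heavy vertex with no heavy parent. Pivots exist: the sink is heavy, and we can take a heavy vertex with the fewest ancestors. In a binary DAG with $n \geq 2$, a pivot $\vertex c$ has one or two parents $\vertex x, \vertex y$, where we put $\vertex x = \vertex y$ if there is only one. We call $(\vertex c, \vertex x, \vertex y)$ a \emph{pivot triple}.

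\begin{lemma}
\label{lem:cover}
Every pivot triple satisfies $S(\vertex c) \cup S(\vertex x) \cup S(\vertex y) = V \setminus \{\vertex c\}$. In particular, one of its entries has score at least $(n-1)/3$.
\end{lemma}

\begin{proof}
The set $S(\vertex c)$ consists of the non-ancestors of $\vertex c$, and $S(\vertex x) \cup S(\vertex y)$ consists of its ancestors other than itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(i)]
Consider an execution with $q$ queries, and let $m_j + 1$ be the number of vertices when $j$ queries remain. Lemma~\ref{lem:cover} gives $m_{j+1} \geq \frac32 m_j$. As $m_1 \geq 1$, the integers $m_0, m_1, m_2, \dots$ are at least $0, 1, 2, 3, 5, 8, \dots$ respectively. So $m_j + 1 \geq (3/2)^j$ for $j \leq 4$, and $m_j \geq 8\,(3/2)^{j-5} > (3/2)^j$ for $j \geq 5$. Thus $n = m_q + 1 \geq (3/2)^q$. The ratio follows from~\eqref{eq:info}.
\end{proof}

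\subsection{Tight case}
\label{sec:tight}

We state the example with a parameter $\rho$, so that it can serve again in Section~\ref{sec:golden}.

\begin{proposition}
\label{prop:tight}
Let $\frac32 \leq \rho < 2$ and $k \geq 1$. There is a binary DAG $G$ with the following properties.
\begin{enumerate}[(a)]
\item For a suitable faulty commit, \gb\ makes at least $k$ queries. At each of its first $k$ steps, the maximum score is attained by a single vertex and exceeds $1 - 1/\rho$ times the current number of vertices.
\item $\opt(G) \leq k \log_2 \rho + 2\log_2(k+3) + 4$.
\end{enumerate}
\end{proposition}

Theorem~\ref{theo:main}(ii) follows by taking $\rho = 3/2$ and letting $k$ tend to infinity.

\begin{proof}
A \emph{tripod of length $\ell$} consists of three directed paths with $\ell$ vertices each, called \emph{legs} and coloured $1$, $2$ and $3$, with arcs from the last vertices of legs $1$ and $2$ to the first vertex of leg $3$. Its \emph{tip} is the last vertex of leg $3$. Set
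\[
s_0 = \ell_0 = k+1, \qquad s_i = \lfloor \rho s_{i-1} \rfloor + 1, \qquad \ell_i = s_i - s_{i-1} \qquad (1 \leq i \leq k).
\]
Take disjoint tripods $T_0, \dots, T_k$ of lengths $\ell_0, \dots, \ell_k$, and write $\vertex t^a_0 \to \dots \to \vertex t^a_k$ for leg $a$ of $T_0$. For every $i \geq 1$ and every colour $a$, add an arc from the last vertex of leg $a$ of $T_i$ to $\vertex t^a_i$. This is $G$ (see Figure~\ref{fig:tripods}). It is a binary DAG whose only sink is $\vertex t^3_k$, and every arc between different colours ends in colour $3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.85cm,y=0.85cm,>=stealth,
  v/.style={circle,draw,inner sep=0pt,minimum size=2.4mm},
  b/.style={rectangle,draw,fill=black!25,inner sep=0pt,minimum size=2.4mm}]
\foreach \x in {0,1,2,5,6} {
  \node[v] (u\x) at (\x,1.3) {};
  \node[v] (d\x) at (\x,-1.3) {};
}
\foreach \x in {8,9,10} {
  \node[b] (u\x) at (\x,1.3) {};
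  \node[b] (d\x) at (\x,-1.3) {};
}
\foreach \x in {3,4,5,7,8} { \node[v] (m\x) at (\x,0) {}; }
\foreach \x in {11,12,13} { \node[b] (m\x) at (\x,0) {}; }
\foreach \x/\y in {0/1,1/2,5/6,8/9,9/10} {
  \draw[->] (u\x) -- (u\y);
  \draw[->] (d\x) -- (d\y);
}
\foreach \x/\y in {2/3,6/7,10/11} {
  \draw[->] (u\x) -- (m\y);
  \draw[->] (d\x) -- (m\y);
}
\foreach \x/\y in {3/4,4/5,7/8,11/12,12/13} { \draw[->] (m\x) -- (m\y); }
\draw[->,dashed] (u2) to[bend left=28] (u10);
\draw[->,dashed] (u6) to[bend left=28] (u9);
\draw[->,dashed] (d2) to[bend right=28] (d10);
\draw[->,dashed] (d6) to[bend right=28] (d9);
\draw[->,dashed] (m5) to[bend right=20] (m13);
\draw[->,dashed] (m8) to[bend left=30] (m12);
\node at (1,0.65) {$T_2$};
\node at (5.5,0.65) {$T_1$};
\node at (12,0.9) {$T_0$};
\node at (-1.4,1.3) {\small colour 1};
\node at (-1.4,0) {\small colour 3};
\node at (-1.4,-1.3) {\small colour 2};
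\end{tikzpicture}
\caption{The graph $G$ for $\rho = 3/2$ and $k=2$. Arcs between tripods are dashed. The tip of $T_2$ has score $9$, while the vertices of $T_0$ (squares) have score at most $8$, the size of a colour class.}
\label{fig:tripods}
\end{figure}

For $i \geq 1$ we have $\rho s_{i-1} < s_i \leq 2 s_{i-1}$, which gives
\begin{equation}
\frac{s_i}{3} \leq \Bigl(1 - \frac1\rho\Bigr) s_i < \ell_i \leq \frac{s_i}{2}. \label{eq:lengths}
\end{equation}
In particular $\ell_j \leq s_{i-1}/2 < \ell_i$ for $1 \leq j < i$. Also $s_i + 2 \leq \rho(s_{i-1} + 2)$, so $s_k < (k+3)\rho^k$.

\medskip
\noindent\textbf{(a) The tripods are removed one by one.}
Let $\vertex f \in T_0$, and suppose that the current graph consists of $T_0, \dots, T_i$ with $i \geq 1$. It has $s_i$ vertices of each colour.

No arc enters $T_j$ for $j \geq 1$, so a vertex of $T_j$ has at most $3\ell_j$ ancestors, with equality only at the tip. By~\eqref{eq:lengths}, the tip of $T_i$ has score $3\ell_i > (1 - 1/\rho) \cdot 3s_i$, and every other vertex outside $T_0$ has a smaller score.

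Now take a vertex of $T_0$. If its colour is $1$ or $2$, all its ancestors have that colour. If its colour is $3$, all its non-ancestors have colour $3$. Either way its score is at most $s_i < 3\ell_i$.

So \gb\ queries the tip of $T_i$, finds it clean and removes exactly $T_i$. This happens for $i = k, k-1, \dots, 1$.

\medskip
\noindent\textbf{(b) Two binary searches find any faulty commit.}
The ancestors of $\vertex t^1_k$ and of $\vertex t^2_k$ are the colour classes $1$ and $2$, so two queries reveal the colour $a$ of $\vertex f$. This class is partitioned into directed paths $P_0, \dots, P_k$, where $P_0 = \{\vertex t^a_0\}$ and $P_i$ is leg $a$ of $T_i$ followed by $\vertex t^a_i$.

A directed path never returns to a colour it has left. Hence, if $\vertex f \in P_i$, then $\vertex t^a_j$ is bugged exactly when $j \geq i$. A binary search on leg $a$ of $T_0$ finds $i$, and a binary search on $P_i$ finds $\vertex f$. In total we make at most $2 + \lceil \log_2(k+1) \rceil + \lceil \log_2 s_k \rceil$ queries, which proves~(b).
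\end{proof}

This completes the proof of Theorem~\ref{theo:main}.

\begin{remark}
\label{rem:sharper}
Proposition~11 of~\cite{CDL} also gives second-order terms for its example: $k + \log_2 k + O(1)$ queries for \gb, against at most $k\log_2(3/2) + \log_2 k + O(1)$ for the optimum. These play no part in the ratio, but $G$ achieves the same separation, up to the additive constants.

Indeed, $T_0$ is intact after $k$ queries, so by~\eqref{eq:info} \gb\ needs at least $k + \log_2(3k+3)$ queries in the worst case. In~(b), find $i$ instead by querying $\vertex t^a_{k-2}, \vertex t^a_{k-4}, \dots$ until one is clean or none is left, and then separating the at most two possible values. This takes at most $(k-i)/2 + 2$ queries. Since $\rho^2 > 2$, the path $P_i$ has at most $s_i \leq 2^{-(k-i)/2} s_k$ vertices. Therefore $\opt(G) \leq \log_2 s_k + 5 \leq k\log_2\rho + \log_2(k+3) + 5$.
\end{remark}

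\subsection{Generalisation to larger indegrees}

The same proof gives the following extension, which is outlined in~\cite[Section~3.4]{CDL}.

\begin{theorem}
Let $\Delta \geq 3$ and $r = 1 + 1/\Delta$. On DAGs with $n$ vertices and indegree at most $\Delta$, \gb\ makes at most $\log_r n$ queries. Its approximation ratio on DAGs of indegree at most $\Delta$ is exactly $1/\log_2 r$.
\end{theorem}

\begin{proof}
The cover in Lemma~\ref{lem:cover} now has at most $\Delta + 1$ sets, so $m_{j+1} \geq r\, m_j$ and $m_j \geq j$. If $q \leq \Delta$, then $n \geq q + 1 = \prod_{j=1}^{q} (1 + 1/j) \geq r^q$. If $q > \Delta$, then $n > \Delta\, r^{q-\Delta} > r^q$, because $r^\Delta < e < \Delta$.

For tightness, give each tripod $\Delta + 1$ legs, the first $\Delta$ feeding the last, and take $\rho = r$ and $k \geq \Delta^2$. For $i \geq 1$ the lengths $\ell_i = \lfloor s_{i-1}/\Delta \rfloor + 1$ exceed $\Delta$, and so increase strictly. They satisfy $s_i/(\Delta+1) < \ell_i \leq s_i/2$. As in~(a), the tip of the last remaining tripod $T_i$ has score $(\Delta+1)\ell_i > s_i$ and beats every other vertex, so \gb\ makes at least $k$ queries. As in~(b), $\Delta$ queries reveal the colour and two binary searches finish. Since $s_i + \Delta \leq r(s_{i-1} + \Delta)$, this costs at most $k \log_2 r + O(\log k)$ queries for fixed $\Delta$.
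\end{proof}

\section{The ratio of \golden\ on binary DAGs}
\label{sec:golden}

\subsection{Description of \golden}

The algorithm \golden\ of~\cite{CDL} differs from \gb\ only in its choice of query.
\begin{itemize}
\item If some vertex has score at least $n/\phi^2$, it queries a vertex of maximum score. We call such a step \emph{greedy}.
\item Otherwise, it queries a vertex of maximum score among the pivots and their parents.
\end{itemize}
In~\cite{CDL} the pivots form the set $B^{\geq}$ and their parents the set $B^{<}$. It does not matter whether a vertex with exactly $n/2$ ancestors counts as heavy, since its presence makes the step greedy. As $1/\phi + 1/\phi^2 = 1$, a step is greedy exactly when some vertex has both sides of size at most $n/\phi$.

\subsection{Results for \golden}

The next statement contains Theorem~17 and Corollaries~18 and~24 of~\cite{CDL}.

\begin{theorem}
\label{theo:golden}
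\leavevmode
\begin{enumerate}[(i)]
\item Every execution of \golden\ on a binary DAG $D$ with $n \geq 2$ vertices makes at most $\log_\phi(n-1) + 1$ queries, and hence at most $\frac{\opt(D)}{\log_2\phi} + 1$.
\item For every $C < \frac{1}{\log_2\phi}$, there are arbitrarily large binary DAGs $D$ on which it makes more than $C \cdot \opt(D)$ queries in the worst case.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (ii)]
Take $\rho = \phi$ in Proposition~\ref{prop:tight}. Since $1 - 1/\phi = 1/\phi^2$, part~(a) shows that the first $k$ steps of \golden\ are greedy and coincide with those of \gb. Compare with part~(b) and let $k$ tend to infinity.
\end{proof}

\subsection{Proof of the upper bound}

\begin{lemma}
\label{lem:two}
Suppose that two successive queries of \golden\ take a binary DAG from $n$ vertices to $n' \geq 4$ and then to $n''$. Then $n' - 1 \leq (n-1)/\phi$ or $n'' - 1 \leq (n-1)/\phi^2$.
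\end{lemma}

\noindent\textit{\textbf{Proof idea}} A poor first query still deletes one of the three sets of Lemma~\ref{lem:cover}. Only two are left, and one of them provides a good second query.

\begin{proof}
We may assume $n' > n/\phi$, since otherwise the first inequality holds. The first query $\vertex z$ then removed its small side, whose size is $\sigma = n - n' < n/\phi^2$. So the step was not greedy, and $\vertex z$ has the largest score in some pivot triple $(\vertex c, \vertex x, \vertex y)$.

By Lemma~\ref{lem:cover}, we have $\sigma \geq (n-1)/3$, the pivot $\vertex c$ survives, and the other $n' - 1$ survivors are covered by the small sides of the two other entries. One of these entries, $\vertex w$, therefore has $p$ survivors in $S(\vertex w)$, where $(n'-1)/2 \leq p \leq \sigma$. The vertex $\vertex w$ itself survives: it can lie in $S(\vertex z)$ only if both $\vertex w$ and $\vertex z$ are parents of $\vertex c$ and $A(\vertex w) \subseteq A(\vertex z)$, which would give $p = 0$.

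In the new graph, the sides of $\vertex w$ have sizes
\[
p \leq \sigma < \frac{n}{\phi^2} < \frac{n'}{\phi}
\qquad\text{and}\qquad
n' - p \leq \Bigl\lceil \frac{n'}{2} \Bigr\rceil \leq \frac{3n'}{5} < \frac{n'}{\phi},
\]
where we used $n' \geq 4$. So the second step is greedy and $n'' \leq \max(p, n'-p)$. Finally, both $p - 1 \leq \sigma - 1$ and $n' - p - 1 \leq (n - 1 - \sigma)/2 \leq (n-1)/3$ are at most $(n-1)/\phi^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:golden}(i)]
We show by induction that an execution with $q \geq 1$ queries has $n - 1 \geq \phi^{q-1}$. Every query has positive score, by Lemma~\ref{lem:cover}, so $n - 1 \geq q$. This settles $q \leq 3$. For $q \geq 4$ it gives $n' \geq 4$, and Lemma~\ref{lem:two} yields
\[
n - 1 \geq \min\bigl(\phi\,(n'-1),\ \phi^2 (n''-1)\bigr) \geq \phi^{q-1}.
\]
The comparison with $\opt(D)$ follows from~\eqref{eq:info}.
\end{proof}

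\section{Conclusion}

On binary DAGs, the exact ratios of \gb\ and \golden\ follow from two ingredients: the cover by three small sides, for the upper bounds, and one family of tripods, for the lower bounds. We have not revisited the other results of~\cite{CDL}, on unbounded indegree, on optimal strategies for Fibonacci trees and on NP-completeness.

Our example leaves two questions unanswered.
\begin{itemize}
\item By Remark~\ref{rem:sharper}, it forces $\log_{3/2} n - O(\log\log n)$ queries from \gb, while $\log_2 n + 4$ suffice. Can binary DAGs force $\log_{3/2} n - O(1)$?
\item It relies on vertices with two children. What is the ratio of \gb\ on trees? For trees of arbitrary indegree, Courtiel, Dorbec and Lecoq conjecture that it is $2$.
\end{itemize}

\end{document}
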